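\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nor}{\mathrm{N}}
\newcommand{\Cau}{\mathrm{Cauchy}(0,1)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A ceiling set by Cauchy and L\'evy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pillai and Meng (2016) proved that a convex combination of the ratios $X_j/Y_j$ of two i.i.d.\ centered Gaussian vectors is standard Cauchy, whatever the covariance matrix. We show that their identity is the equality case of sharp inequalities. Let $X\sim\Nor(0,\Sigma)$ and $Y\sim\Nor(\mu,\Sigma)$ be independent, with $\mu$ and $\Sigma$ arbitrary. For polynomials $q_j$ of degrees $d_j$, no absolute moment of order $p\in(0,1)$ of the convex combination
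\[
Z=\sum_j w_j\,\frac{X\cdot\nabla q_j(Y)}{d_j\,q_j(Y)}
\]
exceeds that of $\Cau$. Moreover, $Z\sim\Cau$ if and only if each $q_j(Y)$ is a product of $d_j$ real linear forms in $Y-\mu$. In degree two we prove much more: for every quadratic polynomial $q$ and every $x>0$,
\[
\Pp\left(\frac{q(Y)^2}{\nabla q(Y)^{\top}\Sigma\,\nabla q(Y)}>x\right)\ \ge\ \Pp\left(\tfrac14\chi^2_1>x\right).
\]
This settles the conjecture of Drton and Xiao (2016) on a stochastic lower bound for singular Wald statistics, and extends it to nonzero means and inhomogeneous polynomials. We find all cases of equality, and show that the corresponding statement in degree four is false.
\end{abstract}

\section{Cauchy Distribution: Coincidence or Ceiling?}

When a distribution refuses to depend on a parameter that plainly ought to matter, it is worth asking whether it is sitting at an extreme. A fine example of such a refusal is due to Pillai and Meng \cite{PM}. If $X$ and $Y$ are i.i.d.\ $\Nor(0,\Sigma)$, where $\Sigma=\{\sigma_{ij}\}$ has positive diagonal, and the weights $w_j\ge0$ sum to one, then
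\begin{equation}\label{eq:PM}
\sum_{j=1}^m w_j\frac{X_j}{Y_j}\sim\Cau .
\end{equation}
The correlations leave no trace. The identity had been conjectured by Drton and Xiao \cite{DX}, who met it when studying Wald tests of a monomial constraint. They made a second conjecture in the same paper: among all quadratic forms, the monomials give the stochastically smallest Wald statistic. To our knowledge it has remained open. In this article we extend \eqref{eq:PM} to an inequality for all polynomials and all means, determine when equality holds, and prove the second conjecture in a stronger form.

Let $\Sigma\ge0$ be an $m\times m$ matrix and let $\mu\in\R^m$. Throughout, $X\sim\Nor(0,\Sigma)$ and $Y\sim\Nor(\mu,\Sigma)$ are independent, and $C\sim\Cau$ and $N\sim\Nor(0,1)$ are independent of everything else. Write $\mathcal S=\mu+\operatorname{range}(\Sigma)$ for the support of $Y$. For $j=1,\dots,n$, let $q_j$ be a real polynomial on $\R^m$ of degree at most $d_j$ that is not constant on $\mathcal S$. Given weights $w_j>0$ with $\sum_jw_j=1$, put
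\begin{equation}\label{eq:Z}
Z=\sum_{j=1}^n w_j\,\frac{X\cdot\nabla q_j(Y)}{d_j\,q_j(Y)} .
\end{equation}
We say that a polynomial $q$ \emph{splits into $d$ factors} if there are $b_1,\dots,b_d\in\R^m$ such that $q(y)=\prod_{l=1}^d b_l\cdot(y-\mu)$ for all $y\in\mathcal S$.

\begin{theorem}\label{thm:all}
There is a random variable $V=V(X,Y)\ge0$ such that
\begin{equation}\label{eq:complete}
Z+VC\sim\Cau .
\end{equation}
Consequently,
\begin{equation}\label{eq:moment}
\E|Z-x|^p\le\E|C-x|^p\qquad\text{for all }x\in\R\text{ and }0<p<1 .
\end{equation}
The following are equivalent: {\rm(i)} $Z\sim\Cau$; {\rm(ii)} equality holds in \eqref{eq:moment} for some $x$ and $p$; {\rm(iii)} each $q_j$ splits into $d_j$ factors.
\end{theorem}

The choice $\mu=0$, $q_j(y)=y_j$ and $d_j=1$ gives \eqref{eq:PM}. Zero weights can be discarded, and random weights independent of $(X,Y)$ are handled by conditioning.

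Our second and principal result compares whole distributions. For a single polynomial $q$ that is not constant on $\mathcal S$, define the Wald statistic
\begin{equation}\label{eq:W}
W_q=\frac{q(Y)^2}{\nabla q(Y)^{\top}\Sigma\,\nabla q(Y)},
\end{equation}
which is almost surely positive and finite. If $n=1$, $q_1=q$ and $d_1=d$ in \eqref{eq:Z}, conditioning on $Y$ shows that
\begin{equation}\label{eq:mix}
Z\ \stackrel{d}{=}\ \frac{N}{d\sqrt{W_q}} .
\end{equation}

\begin{theorem}\label{thm:quad}
Let $\mu$ and $\Sigma$ be arbitrary, and let $q$ be a polynomial of degree at most two that is not constant on $\mathcal S$. Then
\begin{equation}\label{eq:main}
\Pp(4W_q>t^2)\ \ge\ \Pp(\chi^2_1>t^2)\qquad\text{for all }t>0 .
\end{equation}
If $q$ splits into two factors, equality holds for every $t>0$. Otherwise it holds for no $t>0$.
\end{theorem}

The conjecture in \cite[Section 3.3]{DX} is \eqref{eq:main} for $\mu=0$ and homogeneous $q$. Since $C\stackrel{d}{=}N/\sqrt{\chi^2_1}$, Theorem \ref{thm:quad} and \eqref{eq:mix} also give
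\begin{equation}\label{eq:tail}
\Pp\left(\left|\frac{X\cdot\nabla q(Y)}{2q(Y)}\right|>z\right)\le\Pp(|C|>z),\qquad z>0,
\end{equation}
with strict inequality unless $q$ splits into two factors. In degree two, then, the Cauchy law is a ceiling at every quantile.

\section{Consequences and earlier work.}

Suppose that we test a smooth constraint $\gamma(\theta)=0$ with an estimator $\hat\theta$ based on $\nu$ observations, and that $\sqrt\nu(\hat\theta-\theta_0)$ converges to $\Nor(\mu,\Sigma)$, where $\gamma(\theta_0)=0$ and $\Sigma$ is consistently estimated. If the leading Taylor term $q$ of $\gamma$ at $\theta_0$ is not constant on $\mathcal S$, the Wald statistic converges to $W_q$; see \cite{DX,DRZ} for $\mu=0$. A nonzero $\mu$ describes true parameters at distance of order $\nu^{-1/2}$ from $\theta_0$, which may or may not satisfy the constraint.

At a singularity of order two, Theorem \ref{thm:quad} says that the test with critical value $c$ has limiting rejection probability at least $\Pp(\chi^2_1>4c)$. This covers both size and local power, in every dimension. It applies, for instance, to the tetrad $y_1y_4-y_2y_3$ of factor analysis with no structure imposed on $\Sigma$. The bound is attained by Glonek's example $q(y)=y_1y_2$ with $\mu=0$ \cite{Glonek}.

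For monomials of degree $d$ and $\mu=0$, it is shown in \cite{PM} that $W_q\sim\chi^2_1/d^2$. Theorem \ref{thm:all} supplies the converse.

\begin{theorem}\label{thm:wald}
Let $q$ have degree at most $d$ and not be constant on $\mathcal S$. Then $\E(d^2W_q)^{-p}\le\E(\chi^2_1)^{-p}$ for $0<p<1/2$. Moreover, $W_q\sim\chi_1^2/d^2$ if and only if $q$ splits into $d$ factors.
\end{theorem}

Indeed, \eqref{eq:mix} gives $\E|Z|^{2p}=\E|N|^{2p}\,\E(d^2W_q)^{-p}$, so the first claim is \eqref{eq:moment} with $x=0$. It also gives $\E e^{isZ}=\E\exp\{-s^2/(2d^2W_q)\}$. The standard L\'evy variable $1/N^2$ has the Laplace transform
\begin{equation}\label{eq:levy}
\E\exp\{-u^2/(2N^2)\}=e^{-u},\qquad u\ge0 .
\end{equation}
Hence $Z\sim\Cau$ exactly when $d^2W_q\sim\chi^2_1$, and the second claim follows.

The same conditioning turns \eqref{eq:PM} into the statement that a certain quadratic form in the reciprocals $1/Y_j$ has the L\'evy law \cite{PM}. When the denominators have nonzero means, both identities become pointwise inequalities between transforms, with an explicit gap.

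\begin{theorem}\label{thm:levy}
Suppose that $\sigma_{jj}>0$ for all $j$, and let $w_1,\dots,w_m>0$ sum to one. Put
\[
Z=\sum_{j=1}^m w_j\frac{X_j}{Y_j},\qquad S=\sum_{j,l=1}^m\frac{w_jw_l\sigma_{jl}}{Y_jY_l}.
\]
Then, for every $\mu$ and every $s>0$,
\[
\E e^{isZ}=\E e^{-s^2S/2}\ \ge\ e^{-s}\Big\{1+s\sum_{j=1}^m w_j\big(1-e^{-\mu_j^2/(2\sigma_{jj})}\big)\Big\}.
\]
\end{theorem}

One might now guess that $d^2W_q$ stochastically dominates $\chi^2_1$ in every degree. It does not. Take $Y\sim\Nor(0,1)$ and $q(y)=y^4-y^2-2y+2$. Then $16W_q=T(Y)^2$, where
\[
T(y)=\frac{4q(y)}{q'(y)}=y-\frac{y+4}{2y^2+2y+1}.
\]
The function $T$ is continuous, and $|T(y)|<|y|$ for $|y|>4$. For all large $t$, the set $\{|T|\le t\}$ therefore contains an interval strictly larger than $[-t,t]$, so that $\Pp(16W_q>t^2)<\Pp(\chi^2_1>t^2)$.

We leave open the case of degree three. We also do not know whether the analogue of \eqref{eq:tail} holds for the sum in Theorem \ref{thm:levy}; Theorem \ref{thm:quad} gives it when $m=2$ and $w_1=w_2$. In full generality, \eqref{eq:complete} and the symmetry of $C$ yield $\Pp(|Z|>z)\le2\,\Pp(|C|>z)$. This is an explicit bound of the kind that Kane \cite{Kane2} calls strong anticoncentration.

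The closest predecessors of Theorem \ref{thm:quad} are in \cite{DX}. For $q(y)=y^{\top}Ay$ and $\mu=0$, Drton and Xiao proved \eqref{eq:main} in three cases: when $m=2$, when the eigenvalues of $A\Sigma$ have one sign, and when they all have the same absolute value. Dufour, Renault and Zinde-Walsh \cite{DRZ} describe the limits of Wald statistics for general polynomial restrictions.

The identity \eqref{eq:PM} has been extended in other directions. Pillai \cite{Pillai} replaced the Gaussian law by densities invariant under a common rotation of the pairs $(X_j,Y_j)$, and Y.~Liu and Wang \cite{LW} allowed weights that depend on the invariants of this rotation. Xu, Cohen, Davis and Samorodnitsky \cite{XCDS} examined two related transformations of Gaussian vectors. T.~Liu \cite{Liu} gave a spherical form of the identity, extended it to infinitely many linear forms, and proved converses concerning the signs of the weights and the laws conditional on a random plane. The converse in Theorem \ref{thm:all} ranges over all polynomials and uses only the marginal law of $Z$, in fact only one of its moments.

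Our proof of Theorem \ref{thm:all} keeps the uniform common angle of \cite{PM}. The reduction of a Gaussian polynomial of degree $d$ to a polynomial of degree $2d$ on the unit circle is taken from Kane \cite{Kane}. He used it for a sharp bound on Gaussian surface area, for which products of linear forms are also extremal.

\section{Proofs.}

For Theorems \ref{thm:all} and \ref{thm:quad} we standardize. Let $k$ be the rank of $\Sigma$, and write $\Sigma=BB^{\top}$ with $B$ of size $m\times k$. We may take $Y=\mu+B\xi$ and $X=B\xi'$, with $\xi,\xi'$ i.i.d.\ $\Nor(0,\mathrm I_k)$. If $f(x)=q(\mu+Bx)$, then
\[
\frac{X\cdot\nabla q(Y)}{q(Y)}=\frac{\xi'\cdot\nabla f(\xi)}{f(\xi)},\qquad W_q=\frac{f(\xi)^2}{|\nabla f(\xi)|^2},
\]
and $q$ splits into $d$ factors if and only if $f$ is a product of $d$ real linear forms. Linear forms are always homogeneous.

Theorem \ref{thm:all} rests on two lemmas. When all $|u_l|=1$, the first is the tangent identity of Pitman and Williams \cite{PW} used in \cite{PM}. Its proof is the classical analytic one; compare \cite{Letac,AW}.

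\begin{lemma}\label{lem:disc}
Let $u_1,\dots,u_r$ be complex numbers with $|u_l|\le1$, let $p_1,\dots,p_r\ge0$ sum to one, and put
\[
F(z)=i\sum_{l=1}^r p_l\,\frac{1+u_lz}{1-u_lz}.
\]
If $\Theta\sim\mathrm{Unif}(-\pi,\pi]$, then $\Re F(e^{i\Theta})+C\,\Im F(e^{i\Theta})\sim\Cau$.
\end{lemma}

\begin{proof}
We have $F(0)=i$ and $\Im F(z)=\sum_lp_l(1-|u_lz|^2)/|1-u_lz|^2\ge0$ for $|z|\le1$, away from the poles. For $s\ge0$, the function $e^{isF}$ is thus analytic and bounded in the unit disc, and it extends continuously to all but finitely many boundary points. The mean value property and dominated convergence give $\E\exp\{isF(e^{i\Theta})\}=e^{-s}$. On integrating out $C$, we see that the left side is the characteristic function at $s$ of the variable in question. Negative $s$ follows by conjugation.
\end{proof}

For a real polynomial $f$ on $\R^k$ of degree at most $d$, and $x,x'\in\R^k$, define
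\begin{equation}\label{eq:P}
P_{x,x'}(z)=z^d f\Big(\frac{z+z^{-1}}2\,x+\frac{z-z^{-1}}{2i}\,x'\Big).
\end{equation}
This is a polynomial of degree at most $2d$, and $P_{x,x'}(e^{i\theta})=e^{id\theta}f(x\cos\theta+x'\sin\theta)$. Roots are counted with multiplicity.

\begin{lemma}\label{lem:split}
Let $f\ne0$ and $d\ge1$. Then $P_{x,x'}$ has $2d$ roots on the unit circle for almost every $(x,x')$ if and only if $f$ is a product of $d$ real linear forms.
\end{lemma}

\begin{proof}
For almost every $(x,x')$, each linear factor contributes two zeros per period to $f(x\cos\theta+x'\sin\theta)$. This proves the ``if'' part.

For the converse, let $\mathcal P$ be the set of polynomials $\gamma\prod_{l=1}^{2d}(z-\rho_l)$ with $\gamma\in\mathbb C$ and all $|\rho_l|=1$. It is closed, so $P_{x,x'}\in\mathcal P$ for every $(x,x')$. Let $f_0$ be the nonzero homogeneous part of $f$ of lowest degree $d_0$, and choose $x$ with $f_0(x)\ne0$. As $\varepsilon\to0$, the polynomial $\varepsilon^{-d_0}P_{\varepsilon x,\varepsilon x'}$ converges to a nonzero member of $\mathcal P$ that is divisible by $z^{d-d_0}$. Hence $d_0=d$, and $f$ is homogeneous of degree $d$. If $f(x')\ne0$, the identity
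\[
f(x\cos\theta+x'\sin\theta)=\cos^d\theta\;f(x+x'\tan\theta)
\]
now shows that $u\mapsto f(x+ux')$ has only real roots.

Let $g$ be an irreducible real factor of $f$; it is homogeneous. When $f(x')\ne0$, the polynomial $h(u)=g(x+ux')$ has only real roots, so $(\log|h|)''\le0$ off its roots, that is, $hh''\le(h')^2$. By continuity,
\begin{equation}\label{eq:concave}
g(x)\;x'^{\top}\nabla^2g(x)\,x'\le\{x'\cdot\nabla g(x)\}^2\qquad\text{for all }x,x'\in\R^k .
\end{equation}
Choose coordinates so that $f(0,\dots,0,1)\ne0$. Then $g$ is a constant multiple of a monic polynomial in $x_k$, and its discriminant in $x_k$ is not identically zero because $g$ is irreducible. Some line parallel to the last axis therefore meets $\{g=0\}$ in a simple real root $x_0$.

Near $x_0$ the set $\{g=0\}$ is a smooth hypersurface across which $g$ changes sign. Let $y$ be a point of this hypersurface and $v$ a tangent vector at $y$. Apply \eqref{eq:concave} at $x$ near $y$, with $x'$ the projection of $v$ on $\nabla g(x)^{\perp}$, so that the right side vanishes. Letting $x\to y$ from each side gives $v^{\top}\nabla^2g(y)v=0$. The second fundamental form thus vanishes, and the hypersurface is locally a hyperplane (a point if $k=1$). So $g$ is divisible by the equation of a hyperplane. Being irreducible and homogeneous, $g$ is a linear form.
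\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $f_j(x)=q_j(\mu+Bx)$, and let $P_j$ be the polynomial \eqref{eq:P} formed from $f_j$, $d_j$ and $(\xi,\xi')$. Almost surely $P_j(1)=f_j(\xi)\ne0$. To each root $\rho$ of $P_j$ attach the number $u=\bar\rho$ if $|\rho|\le1$, and $u=1/\rho$ otherwise. Append zeros, if necessary, to obtain $2d_j$ numbers $u_{jl}$ in the closed unit disc. With $\xi_\theta=\xi\cos\theta+\xi'\sin\theta$, we have, as functions of $\theta$,
\begin{equation}\label{eq:factor}
|f_j(\xi_\theta)|\ \propto\ \prod_{l=1}^{2d_j}|1-u_{jl}e^{i\theta}| .
\end{equation}
Define
\[
F(z)=i\sum_{j=1}^n\frac{w_j}{2d_j}\sum_{l=1}^{2d_j}\frac{1+u_{jl}z}{1-u_{jl}z},
\qquad
V=\Im F(1)=\sum_{j=1}^n\frac{w_j}{2d_j}\sum_{l=1}^{2d_j}\frac{1-|u_{jl}|^2}{|1-u_{jl}|^2}.
\]
Since
\[
\frac{d}{d\theta}\log|1-ue^{i\theta}|=-\frac12\Re\Big(i\,\frac{1+ue^{i\theta}}{1-ue^{i\theta}}\Big),
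\]
the logarithmic derivative of \eqref{eq:factor} at $\theta=0$ gives $F(1)=-Z+iV$.

Replacing $(\xi,\xi')$ by $(\xi_\theta,\xi_{\theta+\pi/2})$ preserves its law and multiplies every $u_{jl}$ by $e^{i\theta}$. Hence $F(1)$ has the law of $F(e^{i\Theta})$, with $\Theta$ uniform and independent of $(\xi,\xi')$. Lemma \ref{lem:disc}, applied conditionally on $(\xi,\xi')$, gives $-Z+VC\sim\Cau$. This is \eqref{eq:complete}, by the symmetry of the Cauchy law.

For $0<p<1$, the function $\Re(-iz)^p$ is harmonic in the upper half-plane, grows sublinearly, and has boundary values $|y|^p\cos(\pi p/2)$ at real $y$. The Poisson formula therefore gives, for $y\in\R$ and $v>0$,
\[
\E|y+vC|^p=\frac{\Re(v-iy)^p}{\cos(\pi p/2)}>|y|^p ,
\]
where the inequality holds because $|\arg(v-iy)|<\pi/2$. Taking $y=Z-x$ and $v=V$ proves \eqref{eq:moment}, and shows that equality holds if and only if $V=0$ almost surely. Now $V=0$ means that every $P_j$ has $2d_j$ roots on the unit circle, so (ii) and (iii) are equivalent by Lemma \ref{lem:split}. Finally, $V=0$ gives (i) by \eqref{eq:complete}, and (i) clearly gives (ii).
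\end{proof}

Theorem \ref{thm:quad} needs a different idea, because an inequality for $Z$ does not survive the removal of the factor $N$ in \eqref{eq:mix}. We shall add a variable constant to $q$, take a Laplace transform in that constant, and recognize the excess probability as an integral of positive terms.

After a rotation and completion of squares, we may write
\begin{equation}\label{eq:canon}
\begin{aligned}
Q&:=f(\xi)=c+2\beta\xi_0+\sum_{j=1}^r\lambda_j(\xi_j+\delta_j)^2,\\
R^2&:=\tfrac14|\nabla f(\xi)|^2=\beta^2+\sum_{j=1}^r\lambda_j^2(\xi_j+\delta_j)^2 .
\end{aligned}
\end{equation}
Here $\xi_0,\dots,\xi_r$ are i.i.d.\ $\Nor(0,1)$ and every $\lambda_j$ is nonzero. If $r=k$, then $\beta=0$ and $\xi_0$ is a dummy variable. Since $f$ is not constant, $\beta\ne0$ or $r\ge1$. Thus $R>0$ almost surely, and $4W_q=Q^2/R^2$.

Put $\lambda=\max(0,\lambda_1,\dots,\lambda_r)$, and order the indices so that $\lambda_1=\lambda$ if $\lambda>0$. Let $I=(0,1/(2\lambda))$, with $I=(0,\infty)$ if $\lambda=0$. For $a\in I$ and $v\ge0$, Gaussian integration gives
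\begin{equation}\label{eq:Phi}
\Phi(a,v):=\E e^{aQ-vR^2/2}
=e^{ac+2\beta^2a^2-\beta^2v/2}\prod_{j=1}^r\ell_j^{-1/2}\exp\Big\{\frac{\delta_j^2}2\Big(\frac1{\ell_j}-1\Big)\Big\},
\end{equation}
where $\ell_j=1-2a\lambda_j+v\lambda_j^2>0$. The key fact is that $\Phi$ is a moment generating function along suitable parabolas in the $(a,v)$-plane.

To state it, let $K_j\sim\mathrm{Poisson}(\delta_j^2/2)$ and, given $K_j$, let $U_j^+$ and $U_j^-$ be independent $\chi^2_{1+2K_j}$ variables. The triples $(K_j,U_j^+,U_j^-)$ are independent of one another and of $\xi_0$.

\begin{lemma}\label{lem:parabola}
Let $0\le\eta\le1$ and $s\ge0$ satisfy $|1-s\lambda_j|\ge\eta$ for all $j$. Put
\begin{gather*}
\alpha_j^{\pm}=\lambda_j\Big\{1-s\lambda_j\pm\sqrt{(1-s\lambda_j)^2-\eta^2}\Big\},\\
L_{\eta,s}=c-s\beta^2+\beta\sqrt{4-\eta^2}\;\xi_0+\frac12\sum_{j=1}^r(\alpha_j^+U_j^++\alpha_j^-U_j^-).
\end{gather*}
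Then $\Phi(a,\eta^2a^2+2sa)=\E e^{aL_{\eta,s}}$ for all $a\in I$.
\end{lemma}

\begin{proof}
When $v=\eta^2a^2+2sa$,
\[
\ell_j=1-2a\lambda_j(1-s\lambda_j)+\eta^2\lambda_j^2a^2=(1-a\alpha_j^+)(1-a\alpha_j^-).
\]
The real numbers $\alpha_j^\pm$ can be positive only if $\lambda_j>0$ and $s\lambda_j<1$, and then they are at most $2\lambda$. Both factors are therefore positive on $I$. Consequently
\[
\E\exp\Big\{\frac a2(\alpha_j^+U_j^++\alpha_j^-U_j^-)\Big\}=\E\,\ell_j^{-1/2-K_j},
\]
which is the $j$th factor in \eqref{eq:Phi}. The remaining factor in \eqref{eq:Phi} equals $\exp\{a(c-s\beta^2)+\beta^2(4-\eta^2)a^2/2\}$, as required.
\end{proof}

We use two families of parabolas. The first has $s=0$ and $0\le\eta\le1$, and it fills the region $0\le v\le a^2$. Write $L_\eta=L_{\eta,0}$. Its formula shows two things:
\begin{equation}\label{eq:odd}
\Pp(L_\eta=0)=0,\qquad\text{and replacing $f$ by $-f$ replaces $L_\eta$ by $-L_\eta$.}
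\end{equation}

The second family fills the region $v>a^2$. For $s>0$ let
\[
\eta_s=\max(1-s\lambda,0),\qquad v_s(a)=\eta_s^2a^2+2sa .
\]
For fixed $a\in I$, the map $s\mapsto v_s(a)$ increases from $a^2$ to $\infty$, with
\begin{equation}\label{eq:jac}
\partial_sv_s(a)=2a(1-a\lambda\eta_s).
\end{equation}
Lemma \ref{lem:parabola} applies to $(\eta_s,s)$, because $1-s\lambda_j\ge1-s\lambda=\eta_s$ whenever $\eta_s>0$.

The factor $1-a\lambda\eta_s$ in \eqref{eq:jac} is not a moment generating function when $\lambda\eta_s>0$. The parabolas were chosen so that it cancels. Indeed, in that case $\alpha_1^+=\alpha_1^-=\lambda\eta_s$, so $\ell_1=(1-a\lambda\eta_s)^2$ is a perfect square. Accordingly, if $\lambda\eta_s>0$, let $M_s$ be obtained from $L_{\eta_s,s}$ by lowering the degrees of freedom of $U_1^+$ and $U_1^-$ from $1+2K_1$ to $2K_1$, with $\chi_0^2=0$. If $\lambda\eta_s=0$, let $M_s=L_{\eta_s,s}$. In both cases,
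\begin{equation}\label{eq:cancel}
\Phi(a,v_s(a))\;\partial_sv_s(a)=2a\,\E e^{aM_s},\qquad a\in I .
\end{equation}

\begin{lemma}\label{lem:identity}
Fix $t>0$. Let $G\sim\Nor(0,\mathrm I_3)$ be independent of the $M_s$, let $\mathbf e\in\R^3$ be a unit vector, and put $J_s=|\eta_sG+t\mathbf e|^2/(4s)$. Let $\kappa(u)=u^{-1/2}$ for $u>0$ and $\kappa(u)=0$ for $u\le0$. Then, for Lebesgue-almost every $x\in\R$,
\begin{equation}\label{eq:identity}
\Pp(Q+x>tR)=\Pp\big(|N|>t,\ L_{t/|N|}+x>0\big)+D(x),
\end{equation}
where
\[
D(x)=\frac t{2\pi}\int_0^\infty s^{-3/2}\,\E\,\kappa(x+M_s-J_s)\,ds\ \ge\ 0 .
\]
\end{lemma}

\begin{proof}
Let $a\in I$. We multiply each term of \eqref{eq:identity} by $ae^{-ax}$ and integrate over $x\in\R$, using Tonelli's theorem and the formulas
\begin{equation}\label{eq:elementary}
\int_{\R} ae^{-ax}\,\mathbf 1\{x+u>0\}\,dx=e^{au},\qquad
\int_{\R} ae^{-ax}\kappa(x+u)\,dx=\sqrt{\pi a}\;e^{au}.
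\end{equation}
By \eqref{eq:levy} with $u=atR$, the left side of \eqref{eq:identity} gives
\begin{equation}\label{eq:split}
\E e^{aQ-atR}=\E\,\Phi(a,a^2t^2/N^2),
\end{equation}
which is at most $\Phi(a,0)<\infty$. We split the last expectation at $|N|=t$.

On $\{|N|>t\}$, apply Lemma \ref{lem:parabola} with $s=0$ and $\eta=t/|N|$. This part of \eqref{eq:split} equals $\E[\exp(aL_{t/|N|});\,|N|>t]$, which is the transform of the first term on the right of \eqref{eq:identity}.

The variable $a^2t^2/N^2$ has a L\'evy density, so the part on $\{|N|\le t\}$ equals
\[
\int_{a^2}^\infty\frac{at}{\sqrt{2\pi}}\,v^{-3/2}\exp\Big(-\frac{a^2t^2}{2v}\Big)\Phi(a,v)\,dv .
\]
Substitute $v=v_s(a)=a(2s+\eta_s^2a)$. By \eqref{eq:cancel}, the integral becomes
\begin{equation}\label{eq:rem}
\frac{2t\sqrt a}{\sqrt{2\pi}}\int_0^\infty(2s+\eta_s^2a)^{-3/2}\exp\Big\{-\frac{at^2}{2(2s+\eta_s^2a)}\Big\}\,\E e^{aM_s}\,ds .
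\end{equation}
Another Gaussian integration gives
\[
\E e^{-aJ_s}=(2s)^{3/2}(2s+\eta_s^2a)^{-3/2}\exp\Big\{-\frac{at^2}{2(2s+\eta_s^2a)}\Big\}.
\]
Thus \eqref{eq:rem} equals
\[
\frac t{2\pi}\int_0^\infty s^{-3/2}\sqrt{\pi a}\;\E e^{a(M_s-J_s)}\,ds,
\]
which is the transform of $D$ by \eqref{eq:elementary}.

The two sides of \eqref{eq:identity} are nonnegative functions of $x$ whose two-sided Laplace transforms are finite and equal on the open interval $I$. Hence they agree almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quad}]
Let $x\uparrow0$ through points at which \eqref{eq:identity} holds. Both probabilities in \eqref{eq:identity} are left-continuous in $x$. Since $\kappa$ is lower semicontinuous, Fatou's lemma gives $\liminf D(x)\ge D(0)$. Therefore
\[
\Pp(Q>tR)\ge\Pp\big(|N|>t,\ L_{t/|N|}>0\big)+D(0).
\]
Apply this to $-f$, whose remainder we denote by $\tilde D$. By \eqref{eq:odd},
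\[
\Pp(Q<-tR)\ge\Pp\big(|N|>t,\ L_{t/|N|}<0\big)+\tilde D(0).
\]
Adding the two inequalities and using \eqref{eq:odd} again, we obtain
\begin{equation}\label{eq:final}
\Pp(4W_q>t^2)\ \ge\ \Pp(|N|>t)+D(0)+\tilde D(0).
\end{equation}
This proves \eqref{eq:main}.

If $q$ splits into two factors, equality holds for all $t$ by Theorem \ref{thm:wald}. Conversely, suppose that equality holds for one $t>0$. Then $D(0)=\tilde D(0)=0$ by \eqref{eq:final}, so $\Pp(M_s>J_s)=0$ for almost every $s$. Fix such an $s$ with $\eta_s>0$. Then $0$ is in the support of $J_s$, and independence forces $M_s\le0$ almost surely.

Now $M_s$ is the sum of $c-s\beta^2+\beta\sqrt{4-\eta_s^2}\,\xi_0$ and $r$ further independent terms, each of which has $0$ in its support. Hence $\beta=0$, $c\le0$, and none of the $r$ terms is unbounded above. If $\lambda_j>0$, then $\alpha_j^\pm>0$, so the $j$th term is unbounded above unless $j=1$ and $\delta_1=0$. Thus at most one $\lambda_j$ is positive, and its $\delta_j$ vanishes.

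The same argument for $-f$ shows that $c\ge0$ and that at most one $\lambda_j$ is negative, again with $\delta_j=0$. By \eqref{eq:canon}, $f$ is a multiple of the square of a linear form or a difference of two such squares. In either case it is a product of two real linear forms.
\end{proof}

It remains to prove Theorem \ref{thm:levy}. Here the mean value property is applied in $\mathbb C^m$, around a real point.

\begin{proof}[Proof of Theorem \ref{thm:levy}]
Given $Y$, the variable $Z$ is $\Nor(0,S)$, which proves the equality. For the inequality, put $\zeta=Y+iX$ and $\omega_j=\zeta_j/\bar\zeta_j$. For $0<\tau<1$, let
\[
b_j=\frac{2\omega_j}{1+\tau\omega_j}=\frac{2\zeta_j^2}{|\zeta_j|^2+\tau\zeta_j^2}.
\]
As $\tau\uparrow1$ we have $b_j\to1+iX_j/Y_j$ almost surely. Also $|b_j|\le2/(1-\tau)$, and
\begin{equation}\label{eq:reb}
\Re b_j=\frac1\tau\Big(1-\frac{1-\tau^2}{|1+\tau\omega_j|^2}\Big)\le\frac1\tau .
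\end{equation}

We claim that $\E\prod_{j\in\mathcal J}b_j^{n_j}$ is real and nonnegative for every set $\mathcal J$ of indices and all integers $n_j\ge1$. Write
\[
b_j^{n_j}=\frac{(2\zeta_j^2)^{n_j}}{(n_j-1)!}\int_0^\infty u_j^{n_j-1}\exp\{-u_j(|\zeta_j|^2+\tau\zeta_j^2)\}\,du_j .
\]
With absolute values inside, the right side is at most $\{2/(1-\tau)\}^{n_j}$, so Fubini's theorem applies. It is therefore enough to show, for fixed $u_j>0$, that
\begin{equation}\label{eq:tilt}
\E\Big[H(\zeta)\exp\Big\{-\sum_{j\in\mathcal J}u_j(X_j^2+Y_j^2)\Big\}\Big]\ge0,
\qquad H(z)=\prod_{j\in\mathcal J}z_j^{2n_j}e^{-\tau u_jz_j^2}.
\end{equation}
The integrand is bounded. Reweight the law of $(X,Y)$ by the exponential factor and normalize. Under the new law, $X$ and $Y$ are still independent Gaussian vectors with a common covariance matrix, $X$ is centered, and $Y$ has some mean $\mu'\in\R^m$. So $\zeta-\mu'$ and $e^{i\theta}(\zeta-\mu')$ have the same law for every $\theta$. Since $H$ is entire, averaging over $\theta$ shows that the new mean of $H(\zeta)$ is $H(\mu')\ge0$. This proves \eqref{eq:tilt} and the claim.

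Expanding the exponential and dropping the terms of order two and higher, we get
\[
\E\exp\Big(s\sum_jw_jb_j\Big)\ \ge\ 1+s\sum_jw_j\,\E b_j .
\]
Let $\tau\uparrow1$. By \eqref{eq:reb} and dominated convergence, the left side tends to $e^s\,\E e^{isZ}$. For the right side, $\arg\zeta_j$ has the continuous density
\[
\theta\mapsto\frac1{2\pi\sigma_{jj}}\int_0^\infty\rho\exp\Big(-\frac{|\rho e^{i\theta}-\mu_j|^2}{2\sigma_{jj}}\Big)\,d\rho ,
\]
which equals $e^{-\mu_j^2/(2\sigma_{jj})}/(2\pi)$ at $\theta=\pm\pi/2$, the angles at which $\omega_j=-1$. The ratio $(1-\tau^2)/|1+\tau\omega_j|^2$ in \eqref{eq:reb} is the Poisson kernel concentrating at $\omega_j=-1$. Hence $\E b_j=\E\,\Re b_j\to1-e^{-\mu_j^2/(2\sigma_{jj})}$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} M.~Aizenman and S.~Warzel (2015). On the ubiquity of the Cauchy distribution in spectral problems. \emph{Probab. Theory Related Fields} \textbf{163}, 61--87.

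\bibitem{DX} M.~Drton and H.~Xiao (2016). Wald tests of singular hypotheses. \emph{Bernoulli} \textbf{22}, 38--59.

\bibitem{DRZ} J.-M.~Dufour, E.~Renault and V.~Zinde-Walsh (2025). Wald tests when restrictions are locally singular. \emph{Ann. Statist.} \textbf{53}, 457--476.

\bibitem{Glonek} G.~F.~V.~Glonek (1993). On the behaviour of Wald statistics for the disjunction of two regular hypotheses. \emph{J. Roy. Statist. Soc. Ser. B} \textbf{55}, 749--755.

\bibitem{Kane} D.~M.~Kane (2009). The Gaussian surface area and noise sensitivity of degree-$d$ polynomials. arXiv:0912.2709.

\bibitem{Kane2} D.~M.~Kane (2012). A structure theorem for poorly anticoncentrated Gaussian chaoses and applications to the study of polynomial threshold functions. arXiv:1204.0543.

\bibitem{Letac} G.~Letac (1977). Which functions preserve Cauchy laws? \emph{Proc. Amer. Math. Soc.} \textbf{67}, 277--286.

\bibitem{Liu} T.~Liu (2026). Universal beta incidence angles: Cauchy rigidity and infinite arrangements. arXiv:2609.00603.

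\bibitem{LW} Y.~Liu and S.~Wang (2026). Adaptive Cauchy inference from invariant information. arXiv:2610.16789.

\bibitem{Pillai} N.~S.~Pillai (2016). Ratios and Cauchy distribution. arXiv:1602.08181.

\bibitem{PM} N.~S.~Pillai and X.-L.~Meng (2016). An unexpected encounter with Cauchy and L\'evy. \emph{Ann. Statist.} \textbf{44}, 2089--2097.

\bibitem{PW} E.~J.~G.~Pitman and E.~J.~Williams (1967). Cauchy-distributed functions of Cauchy variates. \emph{Ann. Math. Statist.} \textbf{38}, 916--918.

\bibitem{XCDS} H.~Xu, J.~Cohen, R.~Davis and G.~Samorodnitsky (2022). Cauchy, normal and correlations versus heavy tails. arXiv:2201.02498.

\end{thebibliography}

\end{document}
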